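# Complete Jordan classification and sharp synchronization speed of optimal networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal networks with $n$ nodes and $k(n-1)$ links share one Laplacian spectrum, but they differ in their sensitivity index $S$, the size of the largest Jordan block. We give a deterministic linear-time construction that realizes every Jordan form for every $n$ and $k$. It extends to networks of minimal eigenvalue spread with any number of links, where exactly one obstruction appears. For strongly connected optimal networks, the attainable indices are exactly those with $k^S\ge n$ and $S\le n-1$. We then show that, for chaotic oscillators with a uniformly stable master stability equation, the worst case is governed by $D=\min\{S,n/k\}$. The transient lasts a time of order $D$, perturbations grow by a factor $\exp(\Theta(D))$, and the tolerated perturbation has size $\exp(-\Theta(D))$. Once $k$ exceeds a constant, every Jordan form also occurs in a network for which these quantities are bounded independently of size.

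**Keywords:** Synchronization, Optimal Networks, Jordan Form, Sensitivity Index, Transient Growth

## I. Introduction

Power grids, laser arrays and neural circuits depend both on whether their units synchronize and on how quickly they do so. Master stability analysis [1] reduces the first question to the eigenvalues of the network Laplacian. Nishikawa and Motter [2,3] identified the optimal networks, whose nontrivial eigenvalues all coincide, and conjectured which spectrum has the least spread for a general number of links. Lu, Urschel and Liu [4] proved that conjecture and constructed networks attaining the minimum.

The eigenvalues do not settle the second question, as experiments on optimal networks have shown [5]. Fish and Sun [6] introduced the sensitivity index and a random growth model that produces a range of indices. In their simulations, a larger index meant slower synchronization and sometimes its loss. Fish and Bollt [7] later found, through weighted examples and simulations, that the index does not always rank networks by basin stability. A role for link density was also suggested in the debate on non-normality [8]. Recently, Dieci, Elia and Pugliese [9] minimized the index over weighted tridiagonal and banded Laplacians and bounded the transient in Jordan coordinates. To our knowledge, these works leave open which Jordan forms occur in unweighted networks, and they give no matching bounds on the transient that are uniform in network size.

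In this paper, we resolve both problems. Theorems 1 and 2 replace random generation by an exact classification. Theorems 3 and 4 give the dependence of synchronization speed on $n$, $k$ and $S$, up to constant factors. One consequence is that optimal networks with $k$ proportional to $n$ have a bounded transient and a basin of size bounded below, however sensitive they are.

## II. Synchronization Model and Stability Assumptions

We consider a simple unweighted directed network $G$ on $n\ge2$ nodes, with $A_{ij}=1$ when there is a link $j\to i$. The in-degrees are $d_i$, and the Laplacian is $L=\operatorname{diag}(d_i)-A$. The dynamics are

$$\dot x_i=F_i(x)=f(x_i)+\varepsilon\sum_jA_{ij}\,h(x_j-x_i),\tag{1}$$

where $f,h:\mathbb R^d\to\mathbb R^d$ are $C^2$ and $h(0)=0$. Put $H=Dh(0)$. As in [6], the synchronization error is

$$\mathcal E(t)=\max_{i,j}|x_i(t)-x_j(t)|.$$

When all nontrivial eigenvalues of $L$ equal $k$, the master stability equation along a solution of $\dot s=f(s)$ is

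$$\dot\xi=[Df(s(t))-\alpha H]\,\xi,\qquad \alpha=\varepsilon k.\tag{2}$$

We fix $\alpha>0$, so all networks being compared have the same master stability exponent. Let $\varphi_t$ be the flow of $f$. The results of Sec. V use the following assumptions.

* **(H1)** There is a nonempty compact set $U$ with $\varphi_t(U)\subset\operatorname{int}U$ for all $t>0$.
* **(H2)** There are $K\ge1$ and $\gamma>0$ such that, along every trajectory in $U$, the transition matrix of (2) satisfies $\|\Phi(t,t')\|\le Ke^{-\gamma(t-t')}$ for $t\ge t'$.
* **(H3)** There are two distinct trajectories $p(t),q(t)\in U$, $t\le0$, with $|p(t)-q(t)|\le C_0e^{\lambda t}$ for some $C_0,\lambda>0$.

Assumption (H2) is the uniform version of a negative master stability function, of the kind also used in [9]. Assumption (H3) is needed only for lower bounds. By the unstable manifold theorem, it holds whenever $\operatorname{int}U$ contains a linearly unstable equilibrium or periodic orbit. For example, all three assumptions hold for the Lorenz system with $U$ a trapping ellipsoid, $h(x)=x$ and $\alpha>\max_U\|Df\|$.

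## III. Optimal Networks and Their Sensitivity

Write the number of links as $m=k(n-1)+r$ with $0\le r\le n-2$. By [4, Theorem 1], the spread of the nontrivial eigenvalues is minimal if and only if they consist of $n-1-r$ copies of $k$ and $r$ copies of $k+1$. Following [6], we reserve the word *optimal* for $r=0$.

Since $L\mathbf 1=0$, the Laplacian acts on the quotient $\mathbb R^n/\langle\mathbf 1\rangle$, where its eigenvalues are the nontrivial ones. Put

$$M=kI-L,\qquad N=M/k.$$

A network is optimal with eigenvalue $k\ge1$ exactly when $M$ is nilpotent on the quotient, that is, when some power of $M$ has equal rows. The least such power is the sensitivity index $S$.

For an optimal network, let $\pi$ be the probability vector with $\pi^\top L=0$, and let $\Pi=\mathbf 1\pi^\top$. Then $N^j=\Pi$ exactly when $j\ge S$. We measure the approach to $\Pi$ by the maximal absolute row sums

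$$a_j=\|N^j-\Pi\|_\infty .$$

The following bound combines the Schur form, as in Henrici's departure from normality [10], with an inequality for nilpotent matrices due to Gil' [11], whose short proof we include.

**Lemma 1.** *Every optimal network has $d_i\le2k$ for all $i$. Moreover, with $D=\min\{S,n/k\}$,*

$$a_j\le\theta^j\exp(5D/\theta^2)\qquad(j\ge0,\ 0<\theta\le1).$$

*Proof.* The eigenvalues of $M$ are $k,0,\dots,0$, so

$$k^2=\operatorname{tr}M^2=\sum_i(k-d_i)^2+\sum_{i,l}A_{il}A_{li}.$$

Hence $\sum_i(k-d_i)^2\le k^2$. This gives $d_i\le2k$, $\|N\|_\infty\le3$, and the Frobenius bound $\|N\|_F^2\le1+(n-1)/k$.

For $j<S$ we have $a_j=\|N^j(I-\Pi)\|_\infty\le2\cdot3^j$, and $a_j=0$ for $j\ge S$. Thus $a_j/\theta^j\le(3/\theta)^S\le\exp(5S/\theta^2)$. It remains to prove the bound with $n/k$ in place of $S$.

The hyperplane $W=\{y:\pi^\top y=0\}$ is invariant under $N$. In a suitable orthonormal basis of $W$, the restriction of $N$ is a strictly upper triangular matrix $Q$. Extending this basis to $\mathbb R^n$ makes $N$ triangular with last diagonal entry $1$. Therefore $\|Q\|_F^2\le n/k$.

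Let $t_l$ be the squared norm of column $l$ of $Q$. By Cauchy–Schwarz,

$$\|Q^j\mathbf e_l\|_2^2\le t_l\sum_{i<l}\|Q^{j-1}\mathbf e_i\|_2^2 .$$

Induction gives, for $j\ge1$,

$$\|Q^j\|_F^2\le\sum_{l_1<\dots<l_j}t_{l_1}\cdots t_{l_j}\le\frac{(n/k)^j}{j!}.$$

Take $\|x\|_\infty\le1$, and put $y_j=(N^j-\Pi)x$ and $\zeta=n/(k\theta^2)\ge1$. Then $y_j=N^jy_0\in W$ and $\|y_0\|_\infty\le2$. Using $(4\zeta)^j/j!\le e^{4\zeta}$, we get

$$\|y_j\|_2\le2\sqrt n\,e^{2\zeta}(\theta/2)^j .$$

We now pass to single entries without losing the factor $\sqrt n$. For a fixed node $i$,

$$y_{j+1,i}=\chi\,y_{j,i}+b_j,\qquad \chi=1-d_i/k,\qquad b_j=(Ay_j)_i/k.$$

Since $d_i\le2k$, Cauchy–Schwarz gives $|b_j|\le\beta(\theta/2)^j$ with $\beta=2\sqrt{2n/k}\,e^{2\zeta}$.

* If $|\chi|\le\theta$, solving the recursion forward gives $|y_{j,i}|\le(2+2\beta/\theta)\theta^j$.
* If $|\chi|>\theta$, we solve it backward from $y_S=0$. This gives $y_{j,i}=-\sum_{l\ge0}\chi^{-l-1}b_{j+l}$, so $|y_{j,i}|\le(2\beta/\theta)\theta^j$.

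Finally, $2+2\beta/\theta\le8\sqrt\zeta\,e^{2\zeta}\le e^{5\zeta}$. ∎

## IV. Generation of Optimal Networks with Prescribed Jordan Form

### A. A deterministic construction

For a partition $\mu$, let $J_\mu(z)$ be the direct sum of Jordan blocks with eigenvalue $z$ and sizes $\mu_1,\mu_2,\dots$. The complete network, with $m=n(n-1)$, is diagonalizable. The next theorem covers every other $m\ge n-1$.

**Theorem 1.** *Let $m=k(n-1)+r$ with $1\le k\le n-1$ and $0\le r\le n-2$. Let $\mu$ and $\nu$ be partitions of $n-1-r$ and $r$. A network with $n$ nodes, $m$ links and Laplacian Jordan form*

$$0\oplus J_\mu(k)\oplus J_\nu(k+1)$$

*exists if and only if $k\le n-2$ or $\nu$ has no part larger than $1$. Its links can be listed in $O(m)$ steps.*

*In particular, for every $1\le k\le n-1$, every partition of $n-1$ is the Jordan type of an optimal network, and every index $1\le S\le n-1$ occurs.*

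We start from a set of nodes that broadcast to all others, as do the unions of stars in [2] and, approximately, the networks of [4]. We then toggle a few links so as to write the Jordan matrix directly into $L$.

*Proof.* It suffices to obtain $J_\mu(k)\oplus J_\nu(k+1)$ on the quotient. The zero eigenvalue is then simple, and the number of links is $\operatorname{tr}L=m$.

Let $R$ be a set of $k$ nodes. Put $\sigma_j=-1$ for $j\in R$ and $\sigma_j=1$ otherwise. Let $B$ be the adjacency matrix of an auxiliary simple network, the *pattern*. For $i\ne j$ define

$$A_{ij}=\mathbf 1_R(j)+\sigma_jB_{ij}\in\{0,1\}.$$

Then

$$(Lx)_i=kx_i-\sum_{j\in R}x_j+(\widetilde Lx)_i,\qquad(\widetilde Lx)_i=\sum_j\sigma_jB_{ij}(x_i-x_j).\tag{3}$$

The middle term does not depend on $i$, so $L=kI+\widetilde L$ on the quotient.

*Case 1: $k\le n-1-r$.* This case includes $r=0$. Take a node $v$, chains of nodes $w_{a,1},\dots,w_{a,\mu_a}$, and chains of nodes $z_{a,1},\dots,z_{a,\nu_a}$. Put $u=w_{1,1}$, and let $R$ be any set of $k$ of the $w$-nodes that contains $u$.

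Give each $w$-node $j$ an *anchor* $j^*$, equal to $v$ if $j\in R$ and to $u$ otherwise. Thus $\sigma_{j^*}=-\sigma_j$. The pattern has the following links and no others:

* for $p\ge2$, the node $w_{a,p}$ receives links from $j=w_{a,p-1}$ and from $j^*$;
* the node $z_{a,p}$ receives a link from $z_{a,p-1}$, where $z_{a,0}=v$.

Define $X_j(x)=x_j-x_{j^*}$ for the $w$-nodes and $X_j(x)=x_j-x_v$ for the $z$-nodes. These are the differences along the edges of a spanning tree, so they form coordinates on the quotient.

Neither $u$ nor $v$ receives a pattern link, so $X_i(\widetilde Lx)=(\widetilde Lx)_i$ for every $i\ne v$. This quantity vanishes for $i=w_{a,1}$. For $i=w_{a,p}$ and $j=w_{a,p-1}$,

$$X_i(\widetilde Lx)=\sigma_j(x_i-x_j)-\sigma_j(x_i-x_{j^*})=-\sigma_jX_j(x).\tag{4}$$

For $i=z_{a,p}$ and $j=z_{a,p-1}$, we have $X_i(\widetilde Lx)=X_i(x)-X_j(x)$, with the convention $X_v=0$. After changing signs of coordinates, $\widetilde L$ is therefore $J_\mu(0)\oplus J_\nu(1)$, as required.

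*Case 2: $n-1-r<k\le n-2$.* The Laplacian of the complement network acts on the quotient as $nI-L$. Put $k'=n-1-k$ and $r'=n-1-r$. Then $1\le k'\le n-1-r'$, so Case 1 supplies a network with quotient form $J_\nu(k')\oplus J_\mu(k'+1)$. Its complement has the required form.

*Case 3: $k=n-1$ and $r\ge1$.* Let $L^c$ be the Laplacian of the complement. The matrices $e^{-tL^c}$, $t\ge0$, are stochastic and hence bounded. So $L^c$ has no nontrivial Jordan block at $0$ on the quotient, and $L$ has none at $n=k+1$.

Conversely, take directed paths of lengths $\mu_a$ issuing from a common root, together with $r$ isolated nodes. The quotient form is $J_\mu(1)\oplus0_r$, so the complement has form $J_\mu(n-1)\oplus nI_r$.

In each case, every in-neighborhood differs in at most three nodes from a fixed set of size at most $k+1$. This gives the running time. ∎

For $r=0$, Eqs. (3) and (4) give a simple description. Row $i$ of $M$ is the indicator of a $k$-element set $R_i$, and $i$ receives links from $R_i\setminus\{i\}$. For $v$ and for the first node of each chain, $R_i=R$. If $i$ follows $j$ in a chain, then

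$$R_i=\begin{cases}R\text{ with }j\text{ replaced by }v,&j\in R,\\ R\text{ with }u\text{ replaced by }j,&j\notin R.\end{cases}\tag{5}$$

For example, take $n=5$, $k=2$, a single chain $w_1,\dots,w_4$, and $R=\{w_1,w_4\}$. The result is the cycle $v\to w_2\to w_3\to w_4\to w_1\to v$ together with links from $w_4$ to $v$, $w_2$ and $w_3$. Its index is $4$.

**Lemma 2.** *The optimal networks of Theorem 1 satisfy $a_j\le6k^{-j}$ for all $j\ge0$.*

*Proof.* Let $\|x\|_\infty\le1$. On the quotient $N=-\widetilde L/k$, so (4) gives $|X_i(N^jx)|\le2k^{-j}$. The spanning tree has diameter at most $3$, so any two entries of $N^jx$ differ by at most $6k^{-j}$. The entries of $\Pi x=\Pi N^jx$ are a convex combination of these entries, which proves the bound. ∎

### B. Strongly connected networks

The networks grown in [6] have no feedback from the added nodes to the initial clique. If every node is required to influence every other, exactly one restriction on the index appears.

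**Theorem 2.** *Let $1\le k\le n-1$. A strongly connected optimal network with $n$ nodes, $k(n-1)$ links and index $S$ exists if and only if $S\le n-1$ and $k^S\ge n$.*

The proof uses definite automata and their classical relation to shift registers [12].

*Proof.* Strong connectivity gives $\pi>0$. The rows of $M^S=k^S\Pi$ then consist of $n$ positive integers with sum $k^S$, so $k^S\ge n$. The bound $S\le n-1$ is clear.

Conversely, the two conditions force $k,S\ge2$. Put $n_0=\max\{S,k\}+1\le n$. Apply Theorem 1 on $n_0$ nodes with $\mu=(S,1,\dots,1)$, and call the long chain $u=w_1,\dots,w_S$. Choose $R$ to contain $w_1$, $w_S$ and all chains of length one. This is possible because $R$ consists of all $w$-nodes if $k\ge S$, and there are no chains of length one otherwise. Let $M_0$ be the resulting matrix $M$.

*The base network is strongly connected.* By (5), there is a link $w_p\to w_{p+1}$ if $w_p\notin R$, and a link $v\to w_{p+1}$ if $w_p\in R$. Hence $v$ reaches $w_S$, which links to every other node. Also, every node reaches $R$, and every node of $R$ links to $v$.

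*The base network as an automaton.* Use the nodes as states and $R$ as the alphabet. Set $i\cdot a=a$, unless $a$ is the element replaced in (5), in which case $i\cdot a$ is its replacement. Then $a\mapsto i\cdot a$ is a bijection from $R$ onto $R_i$.

Write $i\sim_p i'$ if every word of length $p$ sends $i$ and $i'$ to the same state. The node $v$ and the first nodes of all chains are $\sim_1$-equivalent. For $p\ge2$ and $j=w_{p-1}$, the states $w_p\cdot a$ and $u\cdot a$ either coincide or form the pair $\{j,j^*\}$. Induction gives $w_p\sim_pu$. Thus each word $\omega$ of length $S$ sends all states to a single state $\psi(\omega)$.

The shift register has the $k^S$ words of length $S$ as states, with transitions $(a_1\dots a_S)\cdot a=a_2\dots a_Sa$. The map $\psi$ commutes with transitions. It is onto, because every state of the base automaton has the form $i\cdot a$.

*Reaching exactly $n$ states.* Consider a quotient of the shift register through which $\psi$ factors, and suppose it has more than $n_0$ states. Choose two distinct states with the same $\psi$-value, and apply a longest word that keeps them distinct. Such a word exists, since words of length $S$ merge all states. The two resulting states have the same $\psi$-value and identical transitions, so they can be identified. Starting from $k^S$ states and repeating this step, we reach exactly $n$ states.

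In this automaton the $k$ successors of each state are distinct, because their $\psi$-values are distinct. Its transition-count matrix $M$ therefore has entries $0$ and $1$ and row sums $k$. So $kI-M$ is the Laplacian of a simple network. This network is strongly connected because the shift register is, and $M^S$ has equal rows.

Finally, $M\Psi=\Psi M_0$, where $\Psi$ is the $n\times n_0$ incidence matrix of $\psi$. If $M^{S-1}$ had equal rows, then so would $M_0^{S-1}$, which is false. The index is therefore exactly $S$. ∎

## V. Synchronization Time and Tolerance of Optimal Networks

Throughout this section, networks are optimal and $D=\min\{S,n/k\}\ge1$. Constants may depend on $f,h,\alpha$ and the data in (H1)–(H3), but never on the network.

We use the norm $\|\delta\|=\max_i|\delta_i|$. Since $\varepsilon d_i\le2\alpha$, there is a constant $\Lambda\ge1$ such that

$$|F_i(x)-f(s)|\le\Lambda\max\{|x_j-s|:\ j=i\text{ or }j\to i\}\tag{6}$$

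whenever $s$ and all $x_j$ lie within distance $1$ of $U$. We enlarge $\Lambda$ so that, at any synchronous state in $U$, the linearization of (1) has norm at most $\Lambda$ and remainder at most $\Lambda\|\delta\|^2$ for $\|\delta\|\le1$.

### A. A bound for all optimal networks

**Theorem 3.** *Assume (H1) and (H2). There are constants $C$ and $k_0$ with the following property. On any optimal network, each solution of (1) with $x_1(0)\in U$ and $\mathcal E(0)\le e^{-CD}$ exists for all $t\ge0$ and satisfies*

$$\mathcal E(t)\le e^{CD-\gamma t/4}\,\mathcal E(0).$$

*For the optimal networks of Theorem 1 with $k\ge k_0$, the same holds with $D$ replaced by $1$, whatever their Jordan form.*

*Proof.* Put $b=\max\{\gamma,\alpha K\|H\|\}$, $\theta=\gamma/(2b)$ and $k_0=1/\theta$. By Lemma 1, $a_j\le e^Z\theta^j$ with $Z=5D/\theta^2$. For the networks of Theorem 1 with $k\ge k_0$, Lemma 2 allows $Z=\ln6$. It suffices to prove the claim with $Z\ge1$ in place of $D$.

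Let $s(t)=\varphi_t(x_1(0))$ and $\delta_i=x_i-s$, so that $\|\delta(0)\|\le\mathcal E(0)$. The variational equation is

$$\dot{\bar\delta}=\bigl[I\otimes(Df(s)-\alpha H)+\alpha N\otimes H\bigr]\bar\delta,\qquad\bar\delta(0)=\delta(0).$$

We iterate the variation of constants formula, as is done in [2,9] for a Jordan block, but we keep the node coordinates. This gives

$$\bar\delta(t)=\sum_{j\ge0}(N^j\otimes\Phi_j(t))\,\delta(0),$$

where

$$\Phi_0(t)=\Phi(t,0),\qquad\Phi_j(t)=\alpha\int_0^t\Phi(t,t')H\Phi_{j-1}(t')\,dt'.$$

By (H2) and induction, $\|\Phi_j(t)\|\le Ke^{-\gamma t}(bt)^j/j!$. Replacing $N^j$ by $N^j-\Pi$ does not change differences between nodes. Therefore

$$\max_{i,l}|\bar\delta_i-\bar\delta_l|\le2\sum_ja_j\|\Phi_j(t)\|\,\mathcal E(0)\le2Ke^{Z-\gamma t/2}\mathcal E(0).$$

As long as $e^{\Lambda t}\mathcal E(0)\le1$, Gronwall's inequality gives $\|\delta(t)\|\le e^{\Lambda t}\mathcal E(0)$. Integrating the remainder then gives $\|\delta(t)-\bar\delta(t)\|\le e^{2\Lambda t}\mathcal E(0)^2$. Hence

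$$\mathcal E(t)\le2Ke^{Z-\gamma t/2}\mathcal E(0)+2e^{2\Lambda t}\mathcal E(0)^2.\tag{7}$$

Choose $\kappa\in(0,1]$ smaller than the distance from $\varphi_1(U)$ to the complement of $U$. Set

$$\tau=1+\frac4\gamma(Z+\ln4K),\qquad\rho=\frac\kappa4e^{-(2\Lambda+\gamma)\tau}.$$

If $\mathcal E(0)\le\rho$, each term on the right of (7) is at most $\frac12e^{-\gamma\tau/4}\mathcal E(0)$ at $t=\tau$. Moreover, $x_1(\tau)$ is within distance $\kappa$ of $s(\tau)\in\varphi_1(U)$, so $x_1(\tau)\in U$.

The argument can therefore be repeated on consecutive intervals of length $\tau$. Within each interval the error grows by a factor of at most $2e^{\Lambda\tau}$, so

$$\mathcal E(t)\le2e^{(\Lambda+\gamma/4)\tau}e^{-\gamma t/4}\mathcal E(0).$$

Since $\tau=O(Z)$, the theorem follows. ∎

### B. Networks that attain the bound

Call a set of nodes a *core* if it receives no links from outside itself.

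**Lemma 3.** *For all $1\le k,S\le n-1$, there is an optimal network with $n$ nodes, $k(n-1)$ links and index $S$ that has a core and a node at directed distance $\ell\ge D/2-1$ from that core.*

*Proof.* Put $P=n-k-1$. If $S=1$ or $P=0$, then $D\le2$, and we take any network from Theorem 1 with all nodes in the core. Otherwise put $g=\min\{S-1,P\}$ and $S_0=S-g$, so that $1\le S_0\le k$.

As the core, take an optimal network with $k+1$ nodes, eigenvalue $k$ and index $S_0$. Extend its vector $\pi$ by zeros, and put $\omega_i=\mathbf e_i^\top-\pi^\top$.

The *height* of a row vector $\omega$ with zero sum is the least $j$ with $\omega N^j=0$. The index of a network is the largest height. Consider the sums $\sum_{i\in Y}\omega_i$ over $k$-element subsets $Y$ of the core. Their differences span all zero-sum vectors on the core, so one of these sums has height $S_0$. Call the corresponding set $Y_1$.

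Append the other $P$ nodes in $g$ consecutive groups, each of size $\lfloor P/g\rfloor$ or $\lceil P/g\rceil$. Every node of group $t$ receives links from a set $Y_t$. For $t\ge2$, this set consists of the $k$ nodes immediately preceding the group. For $i$ in group $t$,

$$\omega_iN=\frac1k\sum_{j\in Y_t}\omega_j.\tag{8}$$

We claim that this vector has height $S_0+t-1$. This holds for $t=1$ by the choice of $Y_1$. Suppose it holds up to $t$. Then every nonempty sum of the $\omega_i$ from group $t$ has height $S_0+t$, while the $\omega_i$ of all earlier nodes have smaller height. Since $Y_{t+1}$ meets group $t$, the claim holds for $t+1$. The network is thus optimal, with index $S_0+g=S$.

If $P/g\ge k$, each group after the first receives links only from the previous group, so the last node has distance $\ell=g$. Otherwise all groups have size at most $k$. Give the core position $0$ and the other nodes positions $1,\dots,P$. Each link then advances the position by less than $2k$, so the last node has distance $\ell\ge P/(2k)$. In both cases

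$$\ell\ge\min\{S-1,P/(2k)\}\ge D/2-1.\qquad∎$$

Equation (8) also shows that appending a node with $k$ inputs raises the index by at most one. Growth from a $k$-clique, as in [6], therefore cannot give $S>n-k+1$, whereas Theorem 1 reaches $n-1$ for every $k$.

We now define three measures of performance, always over initial states with $x_1(0)\in U$.

* The *amplification* is $\Gamma_G(t)=\limsup_{\mathcal E(0)\to0}\mathcal E(t)/\mathcal E(0)$.
* The *synchronization time* to relative accuracy $\eta$ is $T_G(\eta)=\sup\{t\ge0:\Gamma_G(t)>\eta\}$.
* The *tolerance* $\rho_G$ is the supremum of all $\rho$ such that $\mathcal E(0)\le\rho$ implies $\mathcal E(t)\le\delta_*$ for all $t\ge0$ and $\mathcal E(t)\to0$. The threshold is $\delta_*=\min\{1,|p(0)-q(0)|/2\}$.

The symbol $\asymp$ denotes equality up to constant factors.

**Theorem 4.** *Assume (H1)–(H3). Let $1\le k,S\le n-1$ and $0<\eta\le1/4$. As $G$ ranges over the optimal networks with $n$ nodes, $k(n-1)$ links and index $S$,*

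$$\max_GT_G(\eta)\asymp\min\{S,n/k\}+\ln(1/\eta),$$

$$1+\max_G\ln\sup_t\Gamma_G(t)\ \asymp\ 1+\max_G\ln\frac1{\rho_G}\ \asymp\ \min\{S,n/k\}.$$

*If $k\ge k_0$, then every Jordan type is realized by a network with $T_G(\eta)\asymp\ln(1/\eta)$, $\sup_t\Gamma_G(t)\asymp1$ and $\rho_G\asymp1$.*

The mechanism behind the lower bounds is convective instability, which is familiar from one-way chains [13].

*Proof.* Theorem 3 gives all upper bounds on $T_G$, $\Gamma_G$ and $1/\rho_G$.

Every network has $\Gamma_G(0)=1$ and $\rho_G\le\delta_*\le1$. Also, (6) gives $\dot{\mathcal E}\ge-2\Lambda\mathcal E$ almost everywhere while the nodes remain within distance $1$ of $U$. Hence $T_G(\eta)\ge\ln(1/\eta)/(2\Lambda)$. This proves the last assertion of the theorem, and all the lower bounds when $D$ is bounded.

For large $D$, take the network of Lemma 3, so that $\ell\ge1$. Put $\tau=\ell/(8\Lambda)$ and $\Delta(t)=|p(t)-q(t)|>0$. For $t_0\ge\tau$, start the core at $q(-t_0)$ and all other nodes at $p(-t_0)$. Then $\mathcal E(0)=\Delta(-t_0)$, and the core follows $q(t-t_0)$ exactly.

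For $0\le j\le\ell$, let $u_j(t)$ be the maximum of $|x_i(t)-p(t-t_0)|$ over the nodes at distance at least $j$ from the core. Suppose all nodes stay within distance $1$ of $U$ on $[0,\tau]$. Then (6) gives $u_j(t)\le\Lambda\int_0^tu_{j-1}$ for $j\ge1$. Therefore

$$u_\ell(\tau)\le\frac{(\Lambda\tau)^\ell}{\ell!}\max_{[0,\tau]}u_0\le\Bigl(\frac e8\Bigr)^{\ell}\max_{[0,\tau]}u_0,\qquad\mathcal E(\tau)\ge\Delta(\tau-t_0)-u_\ell(\tau).\tag{9}$$

*Time and amplification.* There are arbitrarily large multiples $t_0$ of $\tau$ with $\Delta(\tau-t_0)\ge e^{\lambda\tau/2}\Delta(-t_0)$. Otherwise $\Delta(-j\tau)$ would be bounded below by a positive multiple of $e^{-\lambda j\tau/2}$, contradicting (H3).

Along these $t_0$ we have $\mathcal E(0)\to0$. So (9) eventually applies, and $u_0\le e^{\Lambda\tau}\mathcal E(0)=e^{\ell/8}\mathcal E(0)$. Since $e^{9/8}/8<1/2$, we obtain $u_\ell(\tau)\le\mathcal E(0)/2$. Hence

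$$\Gamma_G(\tau)\ge e^{\lambda\tau/2}-\tfrac12\ge\tfrac12e^{\lambda\tau/2}>\eta .$$

In particular, $T_G(\eta)\ge\tau$.

*Tolerance.* Take $t_0=\tau$, and suppose that $\mathcal E(t)\le\delta_*$ throughout $[0,\tau]$. All nodes then stay within distance $1$ of the core's state, which lies in $U$. So (9) applies with $u_0\le1+\operatorname{diam}U$. Once $\ell$ exceeds a constant, it gives $u_\ell(\tau)<\delta_*$, and so $\mathcal E(\tau)>\Delta(0)-\delta_*\ge\delta_*$. This is a contradiction, and therefore

$$\rho_G\le\Delta(-\tau)\le C_0e^{-\lambda\tau}.$$

Since $\tau\ge(D/2-1)/(8\Lambda)$, all three lower bounds follow. ∎

## VI. Conclusion

We determined every Jordan form that a network of minimal eigenvalue spread can have, and we gave a linear-time construction for each. We also determined every index that a strongly connected optimal network can have.

Under (H1)–(H3), the worst-case cost of sensitivity is governed by $\min\{S,n/k\}$. The slowdown reported in [6] is thus a valid worst-case law for $S\lesssim n/k$, and it saturates beyond that range. It is not forced by the Jordan form: for $k\ge k_0$, even a single block of size $n-1$ is compatible with a synchronization time and a basin bounded independently of size.

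Our dynamical results concern $m=k(n-1)$ and are sharp only up to constants. They rely on the uniform assumption (H2), which we have not verified for the Rössler parameters of [6]. The upper bound on $\rho_G$ proves that exponentially small perturbations produce errors of order one. Whether such a trajectory eventually returns to synchrony depends on the global dynamics of the oscillator.

## References

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[2] T. Nishikawa and A. E. Motter, Phys. Rev. E **73**, 065106 (2006); Physica D **224**, 77 (2006).

[3] T. Nishikawa and A. E. Motter, Proc. Natl. Acad. Sci. USA **107**, 10342 (2010).

[4] S. Lu, J. Urschel and J. Liu, *A class of optimal directed graphs for network synchronization*, arXiv:2503.23564.

[5] B. Ravoori *et al.*, Phys. Rev. Lett. **107**, 034102 (2011).

[6] J. Fish and J. Sun, *Construction, sensitivity index, and synchronization speed of optimal networks*, arXiv:1711.11054.

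[7] J. Fish and E. M. Bollt, *Non-normality, optimality and synchronization*, arXiv:2202.00156.

[8] R. Muolo *et al.*, *Synchronization dynamics in non-normal networks: the trade-off for optimality*, arXiv:2012.02145, and the Comment arXiv:2110.14069.

[9] L. Dieci, C. Elia and A. Pugliese, *On the optimal Laplacian Jordan structure for synchronizability*, arXiv:2608.07286.

[10] P. Henrici, Numer. Math. **4**, 24 (1962).

[11] M. I. Gil', *Operator Functions and Localization of Spectra*, Lecture Notes in Mathematics 1830 (Springer, 2003).

[12] M. Perles, M. O. Rabin and E. Shamir, IEEE Trans. Electron. Comput. **EC-12**, 233 (1963).

[13] R. J. Deissler and K. Kaneko, Phys. Lett. A **119**, 397 (1987).
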